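\documentclass[a4paper,UKenglish,cleveref]{lipics-v2021}
\hideLIPIcs
\nolinenumbers
\usepackage{mathtools,xspace,booktabs}
\newcommand{\opt}{\textsc{Opt}\xspace}
\newcommand{\alg}{\textsc{Alg}\xspace}
\newcommand{\greedy}{\textsc{Greedy}\xspace}
\newcommand{\eps}{\varepsilon}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\E}{\mathbb{E}}

\title{Randomized online throughput maximization: $5/4$ is not the answer}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}

\begin{document}
\maketitle

\begin{abstract}
Weighted jobs with deadlines arrive over time, and an online algorithm wants to finish as much weight as possible on time. For unit jobs, the problem is known as packet scheduling, and the lower bound of $\frac54$ for randomized algorithms has stood since 2003. It uses windows of at most two time slots and is tight for such windows. For deterministic algorithms, such windows are known to be the hardest case.

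We prove that they are not the hardest case for randomized algorithms: no algorithm is $\frac54$-competitive, even if windows have at most seven slots. The result holds for any number of machines, for any amount of slack, and if partially processed jobs earn a share of their weight. The margin that we obtain, $2\cdot10^{-11}$, is tiny, and the optimal ratio remains open.

We also show that $\frac54$ is nearly achievable if deadlines are agreeable. For unit jobs, we improve the ratio from $\frac43$ to $1.28$. For arbitrary processing times, we obtain a ratio that tends to $\frac{19}{15}<1.267$ as the slack grows.
\end{abstract}

\section{Introduction}

We study deadline scheduling on $m$ identical machines. A job $j$ becomes known at its \emph{release date} $r_j$, together with its \emph{processing time} $p_j$, its \emph{deadline} $d_j$, and its \emph{weight} $w_j$. Preemption and migration are permitted. A schedule earns $w_j$ if it processes $j$ for $p_j$ time units within the \emph{window} $[r_j,d_j)$, and we maximize the total weight earned. A randomized online algorithm is \emph{$c$-competitive} if, on every instance that is fixed in advance, it earns in expectation at least a $\frac1c$-fraction of the offline optimum \opt.

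An instance has \emph{slack} $\eps>0$ if $d_j-r_j\ge(1+\eps)p_j$ for all jobs $j$. For small $\eps$, the best deterministic ratio on one machine, and on unrelated machines, is $\Theta\big(\frac1\eps\big)$~\cite{Chen20,Eberle24}. For large $\eps$, a constant ratio is possible~\cite{Lucier13,Azar15}, and the question is which constant. In this regime, every job is short compared to its window, and the problem resembles its oldest special case, in which all jobs have unit length.

By \emph{unit jobs} we mean $p_j=1$ with integral release dates and deadlines. We call $[t,t+1)$ \emph{slot} $t$, and $d_j-1$ the \emph{last slot} of $j$. An instance is \emph{$s$-bounded} if no window has more than $s$ slots. A \emph{fractional schedule} on one machine processes an amount $x_{jt}\ge0$ of job $j$ in each slot $t$ of its window, subject to $\sum_jx_{jt}\le1$ and $\sum_tx_{jt}\le1$, and earns $\sum_{j,t}w_jx_{jt}$.

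For unit jobs on one machine, the optimal deterministic ratio is the golden ratio, and $2$-bounded instances already attain it~\cite{Hajek01,Vesely22}. The optimal randomized ratio for $2$-bounded instances is $\frac54$~\cite{ChinFung03,Chin06}. No harder instance has been found for longer windows, so it is natural to guess that $\frac54$ is optimal in general. In this work, we show that this guess is false.

\subsection*{Related work}

Scheduling weighted unit jobs was introduced by Hajek~\cite{Hajek01} and by Kesselman et al.~\cite{Kesselman04} as a model of buffer management. Vesel\'y et al.~\cite{Vesely22} settled the deterministic case.

The lower bound of $\frac54$ is due to Chin and Fung~\cite{ChinFung03}, who proved it in a model with partial job values. It holds for every number of machines~\cite{Chin06}. The best published upper bound is $\frac e{e-1}\approx1.582$, obtained by Chin et al.~\cite{Chin06}. The gap is discussed in~\cite{Vesely21}, and both bounds are still listed as the best known ones in~\cite{Genalti26}. Against the stronger adaptive adversary, a lower bound of $\frac43$ holds for $2$-bounded instances~\cite{Bienkowski11}.

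Deadlines are \emph{agreeable} if $r_i<r_j$ implies $d_i\le d_j$. This class contains all $2$-bounded instances and all instances whose windows have equal length. For unit jobs with agreeable deadlines, Li et al.~\cite{Li05} gave an optimal deterministic algorithm, and Je\.z~\cite{Jez10} gave a $\frac43$-competitive randomized one.

For arbitrary processing times, the ratio of Azar et al.~\cite{Azar15} tends to $2$ as $\eps\to\infty$.

\subsection*{Our results}

Our main result is, to our knowledge, the first lower bound above $\frac54$ for randomized algorithms and unit jobs.

\begin{theorem}\label{theo:main}
Let $m\ge1$. For $7$-bounded instances with unit jobs on $m$ machines, no randomized online algorithm has a competitive ratio below $\frac54+2\cdot10^{-11}$, even if it may use fractional schedules. For every $\eps>0$, the same lower bound holds for instances with slack $\eps$.
\end{theorem}

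Its content is qualitative. It separates $2$-bounded from general instances, and it shows that no amount of slack, no number of machines, and no splitting of jobs brings the ratio down to $\frac54$.

Our hard instance releases jobs out of deadline order. If this is excluded, we get close to $\frac54$ from above.

\begin{theorem}\label{theo:agreeable}
For unit jobs with agreeable deadlines on any number of machines, there is a $\frac{32}{25}$-competitive randomized online algorithm.
\end{theorem}

\begin{theorem}\label{theo:slack}
For jobs with agreeable deadlines, integral $r_j,p_j,d_j$, and slack $\eps\to\infty$ on any number of machines, there is a randomized non-migratory online algorithm with competitive ratio $\frac{19}{15}+\bigO\big((\frac{\log\eps}{\eps})^{1/3}\big)$.
\end{theorem}

The lower bound of $\frac54$ applies in both settings, so these ratios are within $2.4\%$ and, in the limit, $1.4\%$ of the optimum.

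Our construction perturbs the doubling instance of~\cite{ChinFung03,Chin06}. We bound online algorithms by weak duality and optional stopping; martingales that either rise or vanish are standard hard instances for prophet inequalities~\cite{HillKertz83}. Our algorithm chooses between an urgent and a valuable job, as in~\cite{Li05,Jez10}, and remembers the past through modified weights, as in~\cite{Li05,Vesely22}.

\subsection*{One spare slot beats $5/4$}

Two examples explain the construction. They only provide intuition for \Cref{theo:main}.

\begin{example}\label{ex:classical}
In slot $t$, release a job of weight $2^t$ that must run immediately and a job of weight $2^{t+1}$ that can wait for one slot. After each slot, stop with probability $\frac12$. No online algorithm does better in expectation than always running the heavier job, which earns $2$ per slot. When the instance stops after slot $t$, \opt also gets the last light job, by postponing the last heavy one. This adds $\frac12$ per slot in expectation and yields the ratio $\frac54$.
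\end{example}

\begin{example}\label{ex:spare}
Stretch each slot of \Cref{ex:classical} into many slots, with as many copies of each job. When the instance stops, \opt has a row of postponed jobs. A $\frac54$-competitive algorithm must have postponed about $\frac25$ of them or more, which leaves it at most about $\frac35$ of each remaining slot.

Now suppose that \opt has one spare slot in front of its row, and that urgent jobs with tiny but rapidly growing weights keep arriving until a random time. \opt moves its spare slot to the last and heaviest of them. The algorithm must protect its valuable postponed jobs, so it gets only about $\frac35$ of this job. That is less than the $\frac45$ it needs.
\end{example}

A permanently unused slot would cost the adversary far more than these tiny jobs bring in. We therefore leave the slot unused only temporarily: it is the deadline of the job that is released \emph{last}. Just before this release, we switch to the tiny jobs with a probability of about $\delta$. This gains an amount linear in $\delta$. The ratio of \Cref{ex:classical} is stationary with respect to the stopping probability, so the perturbation loses only an amount quadratic in $\delta$.

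\section{The five-slot construction}\label{sec:instance}

We describe a random instance with unit jobs on one machine. Fix
\[
 b=2^{-11},\qquad \delta=2^{-16},\qquad q=\frac{\delta}{1+\delta-b}.
\]
Then $\delta<q<2\delta$, and
\begin{equation}\label{eq:q}
 (1-q)(1+\delta)+qb=1,\qquad\text{or equivalently}\qquad (1-q)\delta=q(1-b).
\end{equation}

Every slot $t$ has a \emph{price} $\beta_t\ge0$. If $\beta_t>0$, then a \emph{short job} of weight $\beta_t$ is released whose window is just slot $t$. In addition, some slots release one \emph{long job}. The instance consists of \emph{phases}. Each phase has a \emph{scale} $\sigma$, and we number slots relative to its start.

\subparagraph*{Slots $1$ to $4$} The price is $\sigma$. Slot $i$ releases a long job $J_i$ with last slot $i+6$. The jobs $J_1,J_2,J_3$ have weight $2\sigma$, and $J_4$ has weight $2(1+\delta)\sigma$.

\subparagraph*{Regular continuation} With probability $1-q$, slot $5$ has price $(1+\delta)\sigma$ and releases a long job $J_5$ with weight $2\sigma$ and last slot $6$. Then, with probability $\frac{1+\delta}2$, a phase of scale $2\sigma$ starts in slot $6$; we call it a \emph{direct successor}. Otherwise, the instance ends, that is, all further prices are $0$.

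\subparagraph*{Dip} With probability $q$, job $J_5$ is not released, and slots $5$ and $6$ have price $b\sigma$. In each of the slots $7$, $8$, and $9$, the price is multiplied by $16$ with probability $\frac1{16}$, and otherwise the instance ends. Slots $5$ to $8$ release no long jobs. If the price survives until slot $9$, then it equals $16^3b\sigma=2\sigma$, and a phase of scale $2\sigma$ starts in slot $9$; we call it a \emph{late successor}.

\medskip
The first phase has scale $1$. Fix $N\in\mathbb N$. If phase $N+1$ is reached, it is replaced by a \emph{closing phase}: five slots whose price equals its scale, without long jobs, after which the instance ends. Thus, the distribution has finite support, and all its instances are $7$-bounded.

\begin{observation}\label{obs:prices}
Consider a long job $j$ and a slot $t$ of its window.
\begin{enumerate}[(i)]
\item We always have $\beta_t\le w_j$.
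\item If $t$ is not the last slot of $j$, then $\E[\beta_{t+1}\mid\beta_1,\dots,\beta_t]=\beta_t$.
\end{enumerate}
\end{observation}

\begin{proof}
Let $j$ belong to a phase of scale $\sigma$. Prices up to slot $9$ of this phase are at most $2\sigma$. Only the window of $J_4$ contains slot $10$, whose price is at most $2(1+\delta)\sigma$. This proves~(i).

The step from slot $4$ to slot $5$ of a phase preserves the expected price by~\eqref{eq:q}. All other steps do so by construction, except for the step that ends the closing phase. No window extends beyond that phase, which proves~(ii).
\end{proof}

\begin{observation}\label{obs:scale}
Let $\sigma_i$ be the scale of phase $i$, with $\sigma_i=0$ if this phase is not reached. Then $\E[\sigma_i]=1$ for all $i\le N+1$. For $i\ge2$, late successors contribute exactly $qb$ to this expectation.
\end{observation}

\begin{proof}
Given $\sigma_{i-1}$, a direct successor contributes $(1-q)(1+\delta)\sigma_{i-1}=(1-qb)\sigma_{i-1}$. A late successor contributes $2q\cdot16^{-3}\sigma_{i-1}=qb\,\sigma_{i-1}$.
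\end{proof}

\subsubsection*{Roadmap of the analysis}

Let \greedy be the schedule that runs each long job in the slot of its release and runs the short job in every other slot. In \Cref{sec:online}, we show that no online algorithm earns more than \greedy in expectation. In \Cref{sec:offline}, we show that \opt earns more than $\frac54$ times as much, and we deduce \Cref{theo:main}. We use the name of a schedule also for the weight it earns.

\section{Weight of an online schedule vs.\ weight of \textsc{Greedy}}\label{sec:online}

\begin{theorem}\label{theo:online}
Every randomized online algorithm \alg, fractional or not, satisfies
\[
 \E[\alg]\le\E[\greedy]=Ng+5,\qquad\text{where } g=10+2q(\delta+b).
\]
\end{theorem}

The idea is to charge the price of a slot for its use. Then short jobs bring no profit, and postponing a long job does not lower its expected price.

\begin{proof}
The random bits of \alg are independent of the instance, so we may fix them. Then $x_{jt}$ is determined by $\beta_1,\dots,\beta_t$. Since $\sum_jx_{jt}\le1$ and the short job of slot $t$ has weight $\beta_t$,
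\[
 \alg\le\sum_t\beta_t+\sum_{j\text{ long}}\sum_tx_{jt}(w_j-\beta_t).
\]
Condition on a history up to the release of a long job $j$, and let $\ell$ be its last slot. By \Cref{obs:prices}, $M_t=w_j-\beta_t$ is a non-negative martingale for $r_j\le t\le\ell$. Hence,
\[
 \E\Big[\sum_tx_{jt}M_t\Big]=\E\Big[M_\ell\sum_tx_{jt}\Big]\le\E[M_\ell]=w_j-\beta_{r_j}.
\]
Each slot releases at most one long job, so $\sum_t\beta_t+\sum_{j\text{ long}}(w_j-\beta_{r_j})$ is exactly the weight of \greedy. This proves the inequality.

In a phase of scale $1$, \greedy earns $8+2\delta$ from $J_1,\dots,J_4$. In a regular continuation, it earns $2$ from $J_5$. In a dip, it earns an expected weight of $b$ in each of the slots $5$ to $8$. By~\eqref{eq:q}, we have $\delta-q=q(\delta-b)$, so the total is
\[
 8+2\delta+2(1-q)+4qb=10+2q(\delta+b)=g.
\]
By \Cref{obs:scale}, each of the first $N$ phases contributes $g$, and the closing phase contributes $5$.
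\end{proof}

\section{Weight of \textsc{Greedy} vs.\ weight of \textsc{Opt}}\label{sec:offline}

\begin{theorem}\label{theo:offline}
We have $\E[\opt]-\E[\greedy]\ge N\big(\frac g4+(1-b)\delta^2\big)-\frac q2$.
\end{theorem}

\subparagraph*{Proof idea} We improve \greedy by postponing long jobs. Moving a long job from its release slot $r$ to a slot $t$ that holds no long job gains the short job of slot $r$ and loses the short job of slot $t$, if there is one. The net gain is $\beta_r-\beta_t$. If the instance ends during a dip, then the four jobs $J_1,\dots,J_4$ have the five slots $6,\dots,10$ available, and we leave them all but the most expensive one.

If a phase of scale $\sigma$ is a direct successor, then we use one more job. Let $P$ be the job $J_4$ of the preceding phase. It was released at price $\frac\sigma2$, and its last slot is slot $5$ of the current phase.

\begin{table}[ht]
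\centering
\caption{The rearrangement of a phase of scale $1$ for which $P$ exists.}\label{tab:moves}
\begin{tabular}{lllll}
\toprule
Outcome & Probability & Slots of $J_1,\dots,J_4$ & Other move & Gain\\
\midrule
direct successor & $(1-q)\frac{1+\delta}2$ & $1,2,3,4$ & none & $0$\\[2pt]
end after slot $5$ & $(1-q)\frac{1-\delta}2$ & $7,8,9,10$ & $J_5$ to slot $6$ & $5+\delta$\\[2pt]
dip, end after slot $6$ & $q\cdot15/16$ & $7,8,9,10$ & $P$ to slot $5$ & $\frac92-b$\\[2pt]
dip, end after slot $7$ & $q\cdot15/16^2$ & $6,8,9,10$ & $P$ to slot $5$ & $\frac92-2b$\\[2pt]
dip, end after slot $8$ & $q\cdot15/16^3$ & $6,7,9,10$ & $P$ to slot $5$ & $\frac92-18b$\\[2pt]
late successor & $q/16^3$ & $5,6,7,8$ & none & $4-274b$\\
\bottomrule
\end{tabular}
\end{table}

\begin{lemma}\label{lem:feasible}
Rearrange each of the first $N$ phases according to \Cref{tab:moves}, omitting the move of $P$ if the phase is not a direct successor. The result is a feasible schedule, and the gains of the phases add up.
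\end{lemma}

\begin{proof}
In every row, $J_i$ is placed in a slot between $i$ and $i+6$, and $J_5$ and $P$ are moved only to their last slots. The target slots are distinct and precede the start of the next phase, if there is one. None of them releases a long job. Finally, $P$ is moved only if its own phase has a direct successor, and then no other job of that phase is moved. Thus, the moves do not interfere.
\end{proof}

\begin{lemma}\label{lem:gain}
The expected gain of a phase of scale $1$ for which $P$ exists is
\[
 \gamma=\frac52+\frac9{16}qb-\frac{1-b}2\,q\delta .
\]
If $P$ does not exist, then the expected gain is at least $\gamma-\frac q2$.
\end{lemma}

\begin{proof}
Since $16^{-3}=\frac b2$, the expected gain conditioned on a dip is
\[
 \frac92-\frac12\cdot\frac b2-\frac{15\cdot256+15\cdot16\cdot2+15\cdot18+274}{4096}\,b
 =\frac92-\frac b4-\frac{19}{16}b=\frac92-\frac{23}{16}b.
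\]
By~\eqref{eq:q}, the second row of \Cref{tab:moves} contributes
\[
 \frac{(1-q)(5-4\delta-\delta^2)}2=\frac{5(1-q)-(4+\delta)q(1-b)}2=\frac52-\frac92q+2qb-\frac{1-b}2\,q\delta .
\]
Adding $q\big(\frac92-\frac{23}{16}b\big)$ gives $\gamma$. The move of $P$ occurs with probability at most $q$ and gains at most $\frac12$.
\end{proof}

\begin{proof}[Proof of \Cref{theo:offline}]
The job $P$ is missing only for the first phase and for late successors. By \Cref{obs:scale} and \Cref{lem:feasible,lem:gain},
\[
 \E[\opt]-\E[\greedy]\ge N\Big(\gamma-qb\cdot\frac q2\Big)-\frac q2 .
\]
Using $\frac b{16}=2\delta$ and $\delta<q<2\delta$, we obtain
\[
 \gamma-\frac{q^2b}2-\frac g4=q\Big(\frac b{16}-\delta+\frac{\delta b}2-\frac{qb}2\Big)\ge q\delta(1-b)\ge(1-b)\delta^2. \qedhere
\]
\end{proof}

\subsection*{Proof of main result}

\begin{proof}[Proof of \Cref{theo:main}]
A $c$-competitive algorithm satisfies $\E[\opt]\le c\,\E[\alg]$ for our distribution. Combining \Cref{theo:online,theo:offline} and letting $N\to\infty$ gives
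\[
 c\ge\frac54+\frac{(1-b)\delta^2}{g}>\frac54+\frac{(1-2^{-11})\,2^{-32}}{11}>\frac54+2\cdot10^{-11}.
\]
This proves the theorem for unit jobs on one machine.

For $m$ machines and an integer $K\ge1$, replace each job $j$ by $mK$ copies with the same window, processing time $\frac1K$, and weight $\frac{w_j}{mK}$. The optimum does not decrease. Given an online algorithm for the new instance, let $x_{jt}$ be $\frac1m$ times the machine time that it spends on copies of $j$ in slot $t$. Jobs are released only at the start of slots, so $x$ is an online fractional schedule for the original instance. It earns at least as much as the algorithm, even if the latter is paid for partially processed copies. Hence, the lower bound carries over. Choosing $K=1$ gives unit jobs, and choosing $K\ge1+\eps$ gives slack $\eps$.
\end{proof}

\section{Agreeable deadlines}\label{sec:agreeable}

We first treat unit jobs on one machine. Jobs with equal release dates are presented in order of their deadlines, so each job has the latest deadline so far when it is presented.

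\subparagraph*{The plan} The algorithm maintains a \emph{plan}, which does not depend on its random bits. The plan assigns a distinct job $j$ to each slot from the current slot $t$ up to the latest last slot seen so far. Each such job lies within its window and has a \emph{value} $v_j\in[0,w_j]$. A job may stay in the plan after it has been run. The plan changes in two ways.
\begin{itemize}
\item When a job $j$ is presented, extend the plan to the last slot of $j$ with dummy jobs of weight and value $0$. If the smallest value in the plan is less than $w_j$, replace a job of smallest value by $j$ and set $v_j=w_j$.
\item After the arrivals in slot $t$, call the job in slot $t$ the \emph{head}, and call a job of largest value the \emph{top}. Let $H_t$ be this value, or $0$ if the plan is empty. At the end of the slot, lower the value of the top to that of the head, and remove the head.
\end{itemize}
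The second rule deletes one copy of the largest value from the multiset of values.

\begin{lemma}\label{lem:plan}
We have $\sum_tH_t\ge\opt$.
\end{lemma}

\begin{proof}
Fix $\theta>0$, and call a job \emph{heavy} if its weight is at least $\theta$. At any moment, let $C$ count the past slots with $H_t\ge\theta$, and let $n$ count the values in the plan that are at least $\theta$. Let $X$ count the heavy jobs that \opt has run, and let $Y$ count the heavy jobs presented so far that \opt will still run. We claim that $C\ge X$ and $C+n\ge X+Y$ hold throughout.

Presenting a job that is not heavy changes none of these numbers. When a heavy job is presented, $Y$ grows by at most one. Either $n$ grows by one, or $n$ already equals the length of the plan, which is at least the new $Y$. In both cases the claim is preserved.

When a slot passes, $C+n$ and $X+Y$ do not change. If $n\ge1$, then $C$ grows by one and $X$ by at most one. If $n=0$, then $C\ge X+Y$. So $C\ge X$ is preserved as well.

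Integrating the final inequality $C\ge X$ over $\theta$ proves the lemma.
\end{proof}

It remains to earn a large share of $H_t$ in every slot. To this end, we keep each job in reserve with a probability that depends on its value. Let
\[
 c=\frac{25}{32},\qquad\lambda=\frac78,\qquad \mu(z)=\max\Big\{\lambda z,\ \frac{37z-5}{32}\Big\}\quad\text{for }z\in[0,1].
\]
The function $\mu$ has its breakpoint at $\frac59$ and satisfies $\mu(1)=1$.

\begin{lemma}\label{lem:mu}
For $0\le f\le v\le1$, we have $\mu(v)-\mu(f)+f\cdot\min\big\{\lambda,\ \mu(f)+\lambda(1-\mu(v))\big\}\ge cv$.
\end{lemma}

\begin{proof}
For the first term in the minimum, use that all slopes of $\mu$ are at least $\lambda>c$. For the second term and fixed $f$, both sides are piecewise linear in $v$, so it suffices to check three points.
\begin{itemize}
\item For $v=f$, the left side is at least $\lambda f$.
\item For $v=1$, we need $\mu(f)(1-f)\le\frac7{32}$. This follows from $f(1-f)\le\frac14$ and $37f^2-42f+12>0$.
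\item For $v=\frac59\ge f$, the left side minus the right side is $(\lambda-c)v-\lambda^2vf+\lambda f^2\ge v\big(\lambda-c-\frac{\lambda^3v}4\big)$. This is positive since $\frac3{32}>\frac{1715}{18432}$.\qedhere
\end{itemize}
\end{proof}

\subparagraph*{Scheduling routine} Each job $j$ in the plan is either \emph{available} or not, and an available job has not been run yet. We maintain that $j$ is available with probability $\mu(v_j/w_j)$, independently of the other jobs in the plan. New jobs and dummy jobs are available.

If $H_t=0$, we stay idle. If the top is the head, we run it if it is available. Otherwise, let $j$ be the top and $k$ the head, and let $A$ and $B$ be their respective probabilities of being available. We run $j$ with total probability
\[
 x=\mu(v_j/w_j)-\mu(v_k/w_j)\le A,
\]
preferring the outcomes in which $k$ is unavailable:
\begin{itemize}
\item If $j$ is available and $k$ is not, run $j$ with probability $\min\big\{1,\frac{x}{A(1-B)}\big\}$.
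\item If both are available, run $j$ with probability $\max\big\{0,\frac{x-A(1-B)}{AB}\big\}$.
\end{itemize}
If $j$ is run, it becomes unavailable. If $j$ is not run and $k$ is available, we run $k$.

\begin{proof}[Proof of \Cref{theo:agreeable}]
After the slot, $j$ is available with probability $A-x=\mu(v_k/w_j)$, which matches its new value. Its status depends only on the old statuses of $j$ and $k$ and on fresh random bits. Since $k$ leaves the plan, independence is preserved.

We show that the expected weight earned in slot $t$ is at least $cH_t$. If the top is the head, then it is at least $\lambda H_t$. Otherwise, scale weights so that $w_j=1$, and write $v=v_j=H_t$ and $f=v_k$. Note that $w_k\ge f$ and $Bw_k\ge\lambda f$.

If $x\le A(1-B)$, we earn $x+Bw_k\ge x+\lambda f$. If $x>A(1-B)$, then $k$ is run with probability $(A-x)+B(1-A)$, and we earn at least $x+f\big(\mu(f)+\lambda(1-\mu(v))\big)$. In both cases, \Cref{lem:mu} gives at least $cv$, and \Cref{lem:plan} proves the theorem for one machine.

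An instance with $m$ machines is equivalent to a one-machine instance in which each slot is split into $m$ slots.
\end{proof}

A fractional schedule does slightly better.

\begin{lemma}\label{lem:fractional}
For unit jobs with agreeable deadlines, there is a deterministic online fractional schedule that earns at least $\frac{15}{19}\opt$.
\end{lemma}

\begin{proof}
Use the same plan, now with $c=\frac{15}{19}$ and $\mu(z)=\max\big\{\frac{16z}{19},\frac{91z-15}{76}\big\}$. Again, the breakpoint is $\frac59$ and $\mu(1)=1$. We keep an unprocessed amount of at least $\mu(v_j/w_j)$ of each job $j$ in the plan. If the top is the head, we process this amount and earn at least $cH_t$.

Otherwise, with the notation above, we process $x=\mu(v)-\mu(f)$ of the top and as much of the head as fits. We earn at least $x+\min\{cf,(1-x)f\}$. As $x\ge c(v-f)$, it remains to show
\[
 (\mu(v)-\mu(f))(1-f)+f\ge cv .
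\]
This is clear for $v=f$. For $v=1$, it follows from $f(1-f)\le\frac14$ and $91f^2-106f+31>0$. For $v=\frac59\ge f$, it is equivalent to $144f^2-53f+5\ge0$. Both quadratics have negative discriminant. Piecewise linearity in $v$ and \Cref{lem:plan} conclude the proof.
\end{proof}

With large slack, this schedule can be rounded for jobs of arbitrary size.

\begin{proof}[Proof of \Cref{theo:slack}]
Let $\eta=(48\ln\eps/\eps)^{1/3}$ and $K=\lfloor\eta(1+\eps)\rfloor$. For large $\eps$, we have $\eta\le\frac12$ and $K\ge\max\{\frac4\eta,\frac{\eta\eps}2\}$.

\subparagraph*{Fractional schedule} Shorten each deadline to $d'_j=\lceil d_j-\eta(d_j-r_j)\rceil$. The new deadlines are agreeable, and $d'_j+Kp_j\le d_j$. Split $j$ into $p_j$ unit jobs with weight $w_j/p_j$ and window $[r_j,d'_j)$.

If a shortened window lies in an interval $I$, then the original window lies in the interval with the same start and length $|I|/(1-\eta)$. By Hall's condition, a $(1-\eta)$-fraction of every job of \opt therefore fits into its shortened window, with $m$ units processed per slot. By integrality of bipartite matching, the unit jobs have an optimum of at least $(1-\eta)\opt$.

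Apply \Cref{lem:fractional} with each slot split into $m$ slots. Let $y_j(t)$ be the fraction of $j$ that is processed up to and including the original slot $t$. These numbers are known at time $t$, and their final values satisfy $\sum_jw_jy_j\ge\frac{15}{19}(1-\eta)\opt$.

\subparagraph*{Rounding} Independently for each job $j$, draw a uniform $U_j\in(0,1]$ and a uniform machine. Admit $j$ to this machine at the first integer time $a_j$ with $(1-\eta)y_j(a_j)\ge U_j$, if there is one. Each machine runs its admitted unfinished job with the smallest $p_j$, breaking ties by index. It drops $j$ at time $a_j+Kp_j\le d_j$ if $j$ is unfinished then. The expected total size admitted to a machine at any one time is at most $1-\eta$.

Condition on $j$ being admitted to a given machine at time $a$, and suppose that $j$ is dropped. Let $[u,a+Kp_j)$ be the maximal interval with this right end in which the machine runs only $j$ and jobs of higher priority. Then $u\le a$, and all jobs run in this interval were admitted within it.

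Let $n=K+\lceil(a-u)/p_j\rceil$. The other jobs of size at most $p_j$ that are admitted to the machine in the $np_j$ slots before $a+Kp_j$ have total size at least $(n-2)p_j\ge(1-\frac\eta2)np_j$. For fixed $n$, this total is a sum of independent variables in $[0,p_j]$ with mean at most $(1-\eta)np_j$. By a Chernoff bound and a union bound over $n$, job $j$ is dropped with probability at most
\[
 \sum_{n\ge K}e^{-\eta^2n/24}\le\frac{48}{\eta^2}\,e^{-\eta^2K/24}\le\frac{48}{\eta^2\eps}\le\eta .
\]
Hence, $j$ is completed with probability at least $(1-\eta)^2y_j$, and we earn at least $\frac{15}{19}(1-\eta)^3\opt$ in expectation.
\end{proof}

\section{Conclusion}

We have shown that $\frac54$ is not the optimal randomized ratio for weighted throughput maximization, neither for unit jobs nor in the limit of large slack. In contrast to the deterministic case, the worst case cannot be found among $2$-bounded instances.

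We have not determined the optimal ratio, and we do not know whether it exceeds $\frac54$ by a noticeable amount. Our construction needs windows of seven slots and deadlines that are not agreeable. It is open whether $\frac54$ can be achieved for $3$-bounded instances, or for agreeable deadlines, where the optimal ratio for unit jobs now lies between $1.25$ and $1.28$.

\end{document}
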